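\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\s}[2]{{\langle #1 , #2 \rangle}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Potential theory]{Potential theory and the essential spectrum of canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A canonical system $Ju'=-zHu$ with non-negative spectrum is described by a decreasing angle $\varphi$, and its spectrum is discrete precisely when $x(\varphi(x)-\varphi(\infty))\to 0$. We show that if $0\notin\sigma_{ess}$, then the lower limit of this expression is at most the logarithmic capacity of $1/\sigma_{ess}$. This is sharp, and a version with a larger constant holds for systems that are not semibounded. We also show that the discreteness condition persists, off a set of logarithmic density zero, when the essential spectrum is polar and avoids $0$, and that no larger class of sets has this property. Finally, we find the optimal bound on the averages of $\varphi$ for an arbitrary closed set in $(0,\infty)$ that contains the essential spectrum.
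\end{abstract}
\maketitle

\section{Introduction}
This paper is about half line \textit{canonical systems}
\begin{equation}
\label{can}
Ju'(x)=-zH(x)u(x),\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
H=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix}.
\end{equation}
Here $x\ge 0$, and $H$ is real and measurable, with $H(x)\ge0$ and $\tr H(x)=1$. With the boundary condition $u_2(0)=0$, equation \eqref{can} defines a self-adjoint relation $\mathcal S$ in $L^2_H(0,\infty)$; see \cite{Rem}. We write $\sigma(H)$ and $\sigma_{ess}(H)$ for its spectrum and essential spectrum. The latter does not change if $H$ is modified on a bounded interval or conjugated by a rotation.

Let $\mathcal C_+$ be the class of $H$ with $\sigma(H)\subseteq[0,\infty)$, and let $P_\varphi$ be the projection onto $(\cos\varphi,\sin\varphi)^t$. By a theorem of Winkler and Woracek \cite{WW}, the members of $\mathcal C_+$ are exactly the functions $H(x)=P_{\varphi(x)}$ with a decreasing $\varphi:(0,\infty)\to[-\pi/2,\pi/2]$. (Monotonicity is always meant in the weak sense.) Put
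\[
A=\limsup_{x\to\infty}x(\varphi(x)-\varphi(\infty)),\qquad
B=\liminf_{x\to\infty}x(\varphi(x)-\varphi(\infty)).
\]
Remling and Scarbrough \cite[Theorems 1.4, 1.5]{RS1} proved that $\sigma_{ess}=\emptyset$ if and only if $A=0$, and that $0\notin\sigma_{ess}$ if and only if $A<\infty$. To state their quantitative results, we associate with any system with $0\notin\sigma_{ess}(H)$ the compact set
\[
F(H)=\{0\}\cup\{1/t:t\in\sigma_{ess}(H)\}.
\]
Then \cite[Theorems 4.1, 4.2]{RS1} say that
\begin{equation}
\label{old}
A\le\max F(H)\le 4A,\qquad B\le\tfrac14\max F(H).
\end{equation}
Classical relatives are the oscillation criteria of Hille \cite{Hil} and the discreteness criterion of Kac and Krein \cite{KK}.

These estimates involve just one point of the essential spectrum. Our main result replaces that point by the logarithmic capacity of the whole set.
\begin{Theorem}
\label{Tcap}
Let $H\in\mathcal C_+$, $0\notin\sigma_{ess}(H)$. Then
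\[
B\le\cp F(H)\le A .
\]
\end{Theorem}
The capacity of an interval is a quarter of its length. So the second inequality is a consequence of \eqref{old}, and the first one is the new statement. It contains the bound on $B$ from \eqref{old}, and it is strictly better whenever $\sigma_{ess}$ is neither empty nor a half line. The case $A=B$ shows that the constant is optimal. The assumption $0\notin\sigma_{ess}$ is needed: the function $\varphi=2^{-n}$ on $(4^{n-1},4^n)$ has $B=\infty$, but it corresponds to a compact Jacobi matrix, so $\sigma_{ess}=\{0\}$.

Now let us drop semiboundedness. If $0\notin\sigma_{ess}(H)$, then some non-zero constant vector lies in $L^2_H$ \cite[Theorem 3.8(b)]{Rem}. We always rotate so that this vector is $e_2=(0,1)^t$, and we then write
\[
\eta(x)=\int_x^\infty h_2(y)\,dy,\qquad b=\liminf_{x\to\infty}\sqrt{x\eta(x)} .
\]
For $H\in\mathcal C_+$, this normalization means that $\varphi(\infty)=0$, and we have $b\ge B$. Romanov and Woracek \cite{RW} extended the discreteness criterion to this setting: $\sigma_{ess}=\emptyset$ if and only if $x\eta(x)\to0$. Estimates on the distance from $0$ to $\sigma_{ess}$ were then given in \cite{RS2}. In particular, $b\le\frac12\max F(H)$ for diagonal $H$ \cite[Theorem 1.4]{RS2}. Part (b) of the next result sharpens this.
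\begin{Theorem}
\label{Tgen}
Let $H$ be any canonical system with $0\notin\sigma_{ess}(H)$.

(a) $b\le144\cp F(H)$.

(b) If $H$ is diagonal, then $b\le\cp F(H)$.

(c) There are systems with $b>\cp F(H)$.
\end{Theorem}
So the optimal constant in part (a) lies in $(1,144]$. We do not know its value.

Next, we ask for which sets, other than the empty one, the asymptotic conditions of \cite{RS1,RW} remain necessary. An exceptional set of $x$ must of course be allowed. We say that $N\subseteq(1,\infty)$ has \textit{logarithmic density zero }if $\int_{N\cap(1,X)}dx/x=o(\log X)$. A closed set is \textit{polar }if its compact subsets have capacity zero; countable sets are examples.
\begin{Theorem}
\label{Tpolar}
Let $E\subseteq\R$ be closed, $0\notin E$.

(a) If $E$ is polar and $\sigma_{ess}(H)\subseteq E$, then $\eta(x)=o(1/x)$ as $x\to\infty$ outside a set of logarithmic density zero. If $H\in\mathcal C_+$, then $\varphi(x)-\varphi(\infty)=o(1/x)$ in the same sense.

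(b) If $E$ is not polar, then there is an $H$ with $\sigma(H)\subseteq E$ and $b>0$. If $E\subseteq(0,\infty)$, we can take $H\in\mathcal C_+$ with $B>0$.
\end{Theorem}
There are non-polar sets of Hausdorff dimension zero. Thus part (b) also shows that the capacity in Theorems \ref{Tcap} and \ref{Tgen} cannot be replaced by Lebesgue measure or by a Hausdorff measure of positive dimension.

Finally, for the logarithmic averages of $x(\varphi(x)-\varphi(\infty))$ we can give the best possible bound for every individual set.
\begin{Theorem}
\label{Tmean}
Let $E\subseteq(0,\infty)$ be a closed subset of $\R$ that is not polar. Whenever $E_T=E\cap[0,T]$ is not polar, let $g_T$ be the Green function of its complement, with pole at $\infty$. Then
\[
\sup_H\,\limsup_{X\to\infty}\frac1{\log X}\int_0^X(\varphi(x)-\varphi(\infty))\,dx
=\sup_T\frac{|g_T'(0)|}{2g_T(0)},
\]
where $H$ ranges over the members of $\mathcal C_+$ with $\sigma_{ess}(H)\subseteq E$.
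\end{Theorem}
Derivatives of harmonic functions are taken along the real axis. For $E=[t_0,\infty)$, the right-hand side equals $1/(4t_0)$.

The idea of comparing the growth of solutions with the potential theory of the spectrum comes from orthogonal polynomials; see Stahl and Totik \cite{ST}, and \cite{PR} for Lyapunov exponents along subsequences. It was carried over to Schr\"odinger and Dirac operators by Eichinger and Luki\'c \cite{EL} and Eichinger, Gwaltney, and Luki\'c \cite{EGL}. These papers are the model for Section 2 and for Theorem \ref{Tmean}. They read off the coefficients from asymptotics at $z=\infty$, which are not available for general canonical systems. We expand about $z=0$ instead, and measure length by $\log x$.

Theorem \ref{Tcap} needs two further ingredients. One is a sharp Harnack inequality for sets of given capacity, which we prove in Section 3. The other is a monotonicity formula for \eqref{can}, given in Section 4. Section 5 deals with general systems, and Section 6 contains the proofs of Theorems \ref{Tpolar} and \ref{Tmean}. We use basic potential theory freely; see \cite{Ran}.

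\section{Growth of solutions}
Assume that $0\notin\sigma_{ess}(H)$ and $e_2\in L^2_H$. Put $\xi(x)=\int_0^xh_1=x+O(1)$. Since $e_1\notin L^2_H$, zero is not an eigenvalue, so $K=\mathcal S^{-1}$ is a bounded self-adjoint operator. As in \cite{RW}, we use the formula
\begin{equation}
\label{K}
(Kg)(x)=\left(\int_x^\infty(Hg)_2,\ \int_0^x(Hg)_1\right)^t ,
\end{equation}
which is checked by differentiation for compactly supported $g$. If $g$ is supported by $(0,X)$, then $Kg=\s{e_1}{g}e_2$ on $(X,\infty)$. So when we cut the half line at $X$, the off-diagonal blocks of $K$ have rank at most one, and their norm gives
\begin{equation}
\label{bdd}
\xi(X)\eta(X)\le\|K\|^2 .
\end{equation}

Let $K_X$ be the compression of $K$ to $L^2_H(0,X)$; it is compact. Let $u(x,z)$ solve \eqref{can} with $u(0,z)=e_1$, and put $D(X,z)=u_1(X,z)$. On $(0,X)$, we have
\begin{equation}
\label{res}
u=D(X,z)e_1+zK_Xu .
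\end{equation}
The zeros of $D(X,\cdot)$ are the eigenvalues of the problem on $(0,X)$ with the condition $u_1(X)=0$. They are simple, and their reciprocals are the non-zero eigenvalues of $K_X$. Hence they lie in the set $Z=\{t\in\R:|t|\ge1/\|K\|\}$. If $H\in\mathcal C_+$, they are positive, and we then take $Z=[1/\|K\|,\infty)$ instead. Since $K_X$ is a direct summand of a perturbation of $K$ of rank at most two, the number of zeros in a compact subset of $\C\setminus\sigma_{ess}$ is bounded independently of $X$.
\begin{Proposition}
\label{PL}
Every sequence $X_n\to\infty$ has a subsequence on which
\[
L(z)=\frac12+\lim_{n\to\infty}\frac{\log|D(X_n,z)|}{\log X_n}
\]
exists, locally uniformly on $\C\setminus Z$. The limit extends to a positive harmonic function on $\C\setminus\sigma_{ess}$. Moreover, $L(0)=1/2$, and on this subsequence
\begin{equation}
\label{taylor}
\frac1{\log X_n}\int_0^{X_n}h_3\to-L'(0),\qquad
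\frac1{\log X_n}\int_0^{X_n}\eta\to-\frac{L''(0)}2 .
\end{equation}
\end{Proposition}
\begin{proof}
Take bounded domains $U,U'$ with $0\in U$, $\overline U\subseteq U'$, and $\overline{U'}\cap\sigma_{ess}=\emptyset$. By \eqref{res},
\[
\|u(\cdot,z)\|_{L^2_H(0,X)}\le|D(X,z)|\,\frac{|z|}{|\Im z|}\sqrt{\xi(X)} .
\]
The left-hand side is increasing in $X$ and continuous in $z$, and it is positive once $\xi(X)>0$. Thus $|D(X,z)|\ge c|\Im z|X^{-1/2}$ on $U'$ for large $X$.

Divide $D$ by the factors $1-z/t$ that correspond to its zeros $t\in U'$, and call the result $D_0$. The number of these factors is bounded, and they are uniformly bounded on $U'$, so $D_0$ obeys a lower bound of the same form. Since $\log|D_0|$ is harmonic on $U'$, averaging over small disks gives $\log|D_0|>-\frac12\log X-C$ on $U$. So the functions $1/2+(\log|D_0|+C)/\log X$ are positive and harmonic on $U$, and their values at $0$ tend to $1/2$. By Harnack's theorem, they have a locally uniformly convergent subsequence with a positive limit. On compact subsets of $U\setminus Z$, the removed factors do not affect the limit. Now exhaust $\C\setminus\sigma_{ess}$ by such domains and use a diagonal process.

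Two iterations of the integral equation for $u$ give
\[
\log D(X,z)=-z\int_0^Xh_3-z^2\int_0^Xh_2\xi+O(z^3) .
\]
Moreover, $\int_0^Xh_2\xi=\int_0^Xh_1\eta-\xi(X)\eta(X)=\int_0^X\eta+O(1)$, by \eqref{bdd}. Locally uniform convergence of harmonic functions implies convergence of their derivatives, so \eqref{taylor} follows.
\end{proof}
In the variable $w=1/z$, we thus obtain a positive harmonic function $L(1/w)$ on $\C_\infty\setminus F(H)$ with the value $1/2$ at infinity.

\section{Harnack inequalities}
The following result is the main step in the proof of Theorem \ref{Tcap}.
\begin{Theorem}
\label{THar}
Let $F\subseteq[0,\infty)$ be compact, with $\cp F<2\lambda$. Then $v(-\lambda)<3v(\infty)$ for every positive harmonic function $v$ on $\C_\infty\setminus F$.
\end{Theorem}
The example $F=[0,8\lambda]$, $v(w)=\Re\sqrt{1-8\lambda/w}$ shows that this is sharp. By scaling, we may take $\lambda=1$. Write
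\[
\kappa(F)=\sup\frac{v(-1)}{v(\infty)},
\]
with the supremum taken over all $v$ as in the theorem. We will show that a counterexample could always be improved by sliding its last interval to the left.

Suppose that $F\subseteq[0,\infty)$ consists of finitely many compact intervals and points, with $0\in F$. If $F$ is finite, then $\kappa(F)=1$. Otherwise, let $\Sigma$ be the union of its $n\ge1$ non-degenerate components, and let $[\alpha,\beta]$ be the last of these. Write $G(w,p)=G_p(w)$ and $\omega_p$ for the Green function and the harmonic measure of $\C_\infty\setminus\Sigma$.

For real $t\notin\Sigma$, put $k(w,t)=G(w,t)/G(\infty,t)$. For $t\in\Sigma$, let $k(w,t)=(d\omega_w/d\omega_\infty)(t)$ be the normalized Poisson kernel. At an endpoint of $\Sigma$, the limits from both sides agree, since both are the quotient of the coefficients of the square root singularities. Define
\[
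R(t)=k(-1,t)\quad(t>-1),\qquad M(w)=k(w,0).
\]
Then $R$ is continuous. The function $M$ is positive and harmonic off $F$, vanishes on $\Sigma\setminus\{0\}$, and satisfies $M(\infty)=1$.

Let $Q$ be the monic polynomial whose zeros are the $2n$ endpoints of $\Sigma$. We have the classical formulas
\begin{equation}
\label{abel}
G_\infty'=\frac{P_\infty}{\sqrt Q},\qquad
G_{-1}'=\frac{P_{-1}}{(w+1)\sqrt Q},\qquad
M'=\frac{P_0}{w\sqrt Q},
\end{equation}
with real polynomials $P_p$ of degree $n-1$. (If $0\in\Sigma$, the last one follows from the formula for $k(\cdot,t)$ by letting $t\uparrow0$.) By Rolle's theorem, $P_p$ has exactly one zero $c_j^p$ in the $j$th gap of $\Sigma$. The polynomials $P_\infty,P_{-1}$ depend continuously on the endpoints. On $\Sigma\setminus\{0\}$, the absolute values of the expressions in \eqref{abel}, divided by $\pi$, are the densities of $\omega_\infty$, of $\omega_{-1}$, and of the Riesz measure $\Delta M/(2\pi)$. If $\alpha>0$, we write $S(t)=|P_0(t)/(tP_\infty(t))|$ for the quotient of the third and first densities on $[\alpha,\beta]$.
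\begin{Lemma}
\label{Lmon}
(a) $R$ is decreasing, and $\kappa(F)=R(0)=M(-1)$.

(b) $R(\alpha)\le s$, where $s=\sqrt{(\beta+1)/(\alpha+1)}$.

(c) If $\alpha>0$, then the functions $(t+1)R(t)$ and $tS(t)/((t+1)R(t))$ are decreasing on $[\alpha,\beta]$.
\end{Lemma}
\begin{proof}
(a) Suppose that $R(t_1)<\gamma<R(t_2)$, with $-1<t_1<t_2$. We may assume that $t_1,t_2$ are not endpoints of $\Sigma$. The function $V=\gamma G_\infty-G_{-1}$ then satisfies $V(t_1+iy)>0>V(t_2+iy)$ for small $y>0$. By the maximum principle, every component of $\{V>0\}$ contains $\infty$, and every component of $\{V<0\}$ contains $-1$. Both sets are symmetric about $\R$. We thus obtain disjoint paths in the closed upper half plane from $t_1$ to $\infty$ and from $t_2$ to $-1$. The order of these four points makes this impossible.

By the theorems of B\^ocher and Herglotz, a positive harmonic function $v$ on $\C_\infty\setminus F$ is a positive combination of the Green functions at the isolated points of $F$, plus an integral of Poisson kernels for the two sides of $\Sigma$. At real $w$, the kernels for both sides equal $k(w,t)$, by symmetry. So $v(-1)/v(\infty)$ is an average of $R$ over $F$ and is at most $R(0)$. Equality holds for $v=M$.

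(b) Let $G^1$ be the Green function of $\C_\infty\setminus[\alpha,\beta]$. For $w$ slightly to the left of $\alpha$ and $p=-1,\infty$, we have
\[
G^1(w,p)=G(w,p)+\int_{\Sigma\setminus[\alpha,\beta]}G^1(w,t)\,d\omega_p(t).
\]
Part (a), applied to both terms, gives $G^1(w,-1)\ge R(\alpha)G^1(w,\infty)$. As $w\uparrow\alpha$, the quotient $G^1(w,-1)/G^1(w,\infty)$ tends to $s$, since for a single interval $d\omega_{-1}/d\omega_\infty=\sqrt{(\alpha+1)(\beta+1)}/(t+1)$.

(c) Apply Rolle's theorem to $G_{-1}-\gamma G_\infty$, $\gamma\in\R$. It shows that the non-zero polynomial $P_{-1}-\gamma(w+1)P_\infty$ has at least $n-1$ real zeros. Its degree is at most $n$, so all its zeros are real. Thus $P_{-1}/((w+1)P_\infty)$ is non-real off the real axis, and therefore its zeros and poles interlace. The leftmost of these points is the pole $-1$, and cancellation can only occur within a gap. Hence $c_j^{-1}\le c_j^\infty$ for all $j$.

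The same argument works for $M-\gamma G_{-1}$ and the quotient $(w+1)P_0/(wP_{-1})$. Now the interlacing sequence starts with the zero $-1$ and the pole $0$, so $c_j^0\le c_j^{-1}$. Up to positive constants, the two functions in (c) are
\[
\prod_j\frac{t-c_j^{-1}}{t-c_j^\infty}\quad\textrm{and}\quad\prod_j\frac{t-c_j^0}{t-c_j^{-1}},
\]
and each factor is positive and decreasing on $[\alpha,\beta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THar}]
Suppose that $\cp F<2$ and $\kappa(F)\ge3$. We can enlarge $F$ to a finite union of intervals in $[0,\infty)$ that contains $0$ and still has these properties. Say it has $N$ components and lies in $[0,\Lambda]$.

Consider all compact $F\subseteq[0,\Lambda]$ with at most $N$ components, $0\in F$, and $\kappa(F)\ge3$. One of them has minimal capacity. To see this, take a minimizing sequence $F_m$ with convergent endpoints, and let $F$ be the limit set. Harnack's theorem shows that $\kappa(F)\ge3$. If we slightly shrink the non-degenerate limit intervals, their union is contained in $F_m$ for large $m$, and this shows that $\cp F\le\lim\cp F_m$.

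Fix this $F$, and write $\kappa=\kappa(F)$. By Lemma \ref{Lmon}(a), we may discard any isolated points other than $0$. We have $d:=\beta-\alpha\le4\cp F<8$, so $1<s<3$. Also, $\alpha>0$, since otherwise $\kappa=R(0)\le s<3$. Put
\[
\Pi(t)=S(t)(\kappa-R(t)),\qquad\alpha\le t\le\beta .
\]
This is positive since $R(t)\le s<\kappa$. We claim that
\begin{equation}
\label{Pi}
\Pi(\alpha)>\Pi(\beta).
\end{equation}
Write $x=R(\alpha)$, $y=R(\beta)$, $y_0=x/s^2$. By Lemma \ref{Lmon}(b), (c),
\[
y\le y_0<1,\qquad\frac{S(\alpha)}{S(\beta)}\ge\frac\beta\alpha\,\frac{y_0}y .
\]
Since $y(\kappa-y)\le y_0(\kappa-y_0)$, it follows that
\[
\frac{\Pi(\alpha)}{\Pi(\beta)}\ge\frac{\beta(\kappa-x)}{\alpha(\kappa-y_0)} .
\]
Now use $\kappa\ge3$, $x\le s$, and $d=(s^2-1)(\alpha+1)$:
\begin{align*}
\beta(\kappa-x)-\alpha(\kappa-y_0)&=\kappa d-x(\beta-\alpha/s^2)\ge3d-s\beta+\alpha/s\\
&=s-\frac1s-d\left(s+\frac1s-3\right).
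\end{align*}
For fixed $s\in(1,3)$, the last expression is affine in $d$. It is positive at $d=0$, and at $d=8$ it equals $(7s-3)(3-s)/s>0$. This proves \eqref{Pi}.

Now replace $[\alpha,\beta]$ by $[\alpha-\delta,\beta-\epsilon]$, with small $\delta,\epsilon>0$, and mark the objects for the new set by a tilde. What follows is Hadamard's variational formula, in the form we need. For $v=G_\infty$ or $v=M$, let $\nu$ be the Riesz measure of $v$ on $[\alpha,\beta]$, and put
\begin{equation}
\label{var}
v^*(w)=v(w)+\int_{\beta-\epsilon}^\beta\widetilde G(w,t)\,d\nu(t)-\int_{\alpha-\delta}^\alpha v(t)\,d\widetilde\omega_w(t).
\end{equation}
The first integral makes $v^*$ harmonic across $(\beta-\epsilon,\beta]$, and the second one removes the boundary values on $[\alpha-\delta,\alpha]$. So $G_\infty^*=\widetilde G_\infty$. The function $M^*$ is harmonic off $\widetilde F$, and it is non-negative by the maximum principle.

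Define $v[\alpha]$, $v[\beta]$ by $v(\alpha-t)\sim v[\alpha]\sqrt t$ and $v(\beta+t)\sim v[\beta]\sqrt t$ as $t\downarrow0$. Let $p=-1$ or $\infty$. By \eqref{abel} and continuous dependence on the endpoints, the integrands in \eqref{var} at $w=p$ are, up to uniform factors $1+o(1)$,
\[
\frac{v[\beta]G_p[\beta]}{2\pi}\sqrt{\frac{t-\beta+\epsilon}{\beta-t}}\,dt
\quad\textrm{and}\quad
\frac{v[\alpha]G_p[\alpha]}{2\pi}\sqrt{\frac{\alpha-t}{t-\alpha+\delta}}\,dt .
\]
Therefore
\[
(v^*-v)(p)=\tfrac14\bigl(\epsilon\,v[\beta]G_p[\beta]-\delta\,v[\alpha]G_p[\alpha]\bigr)+o(\delta+\epsilon).
\]
At $t=\alpha,\beta$, we have $G_{-1}[t]=R(t)G_\infty[t]$ and $M[t]=S(t)G_\infty[t]$. So with $\delta_1=\delta G_\infty[\alpha]^2/4$ and $\epsilon_1=\epsilon G_\infty[\beta]^2/4$, we obtain
\begin{align*}
\log\cp\widetilde F-\log\cp F&=\delta_1-\epsilon_1+o(\delta+\epsilon),\\
M^*(-1)-\kappa M^*(\infty)&=\delta_1\Pi(\alpha)-\epsilon_1\Pi(\beta)+o(\delta+\epsilon).
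\end{align*}
By \eqref{Pi}, we can fix the ratio $\delta_1/\epsilon_1$ in $(\Pi(\beta)/\Pi(\alpha),1)$. For small $\epsilon$, we then have $\cp\widetilde F<\cp F$ and $\kappa(\widetilde F)>3$. This contradicts the choice of $F$.
\end{proof}

For general systems, we will use a cruder estimate that also works at non-real points.
\begin{Lemma}
\label{Lcrude}
Let $F\subseteq\R$ be compact, and suppose that $\dist(a,F)>9\cp F$. Then $v(a)<2v(\infty)$ for every positive harmonic function $v$ on $\C_\infty\setminus F$.
\end{Lemma}
\begin{proof}
Enlarge $F$ to a neighborhood that consists of finitely many disjoint closed ellipses, such that still $\lambda:=\dist(a,F)>9\cp F$. Then $v$ is continuous up to the boundary. Let $G_p,\omega_p$ refer to this set. The potential $\int\log|w-t|\,d(\omega_a-\omega_\infty)(t)$ equals $\log|w-a|$ plus a constant on $F$. A signed measure of total mass zero has non-negative energy, so
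\[
\int\log|a-t|\,d\omega_a(t)\le\int\log|a-t|\,d\omega_\infty(t)=G_\infty(a)+\log\cp F .
\]
On the circle $|w-a|=\lambda/4$, we have $3/4\le|w-t|/|a-t|\le5/4$ for $t\in F$. So there $G_\infty(w)\ge G_\infty(a)+\log(3/4)$, and
\begin{align*}
G_a(w)&=\int\log|w-t|\,d\omega_a(t)-\log|w-a|+G_\infty(a)\\
&\le2G_\infty(a)+\log\frac{5\cp F}\lambda
\le2G_\infty(w)+\log\frac{80\cp F}{9\lambda}<2G_\infty(w).
\end{align*}
By the maximum principle, $G_a\le2G_\infty$ everywhere outside the circle. Comparing normal derivatives, we see that $2\omega_\infty-\omega_a$ is a probability measure. Now integrate $v$ against it.
\end{proof}

\section{Semibounded and diagonal systems}
If $H\in\mathcal C_+$ and $0\notin\sigma_{ess}(H)$, we rotate so that $\varphi(\infty)=0$ and then replace $\varphi$ by $\min\{\varphi,\pi/4\}$. This affects neither $\sigma_{ess}$ nor the asymptotics of $\varphi-\varphi(\infty)$. The new system is in $\mathcal C_+$, and $e_2\in L^2_H$ because $A<\infty$. We make these adjustments from now on.
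\begin{Lemma}
\label{Lgrow}
Let $r>0$, and let $\psi\ge0$ be bounded and decreasing, with $r\xi\psi\ge2$ for large $x$. Let $D,p$ solve
\[
D'=r\psi h_1g,\quad p'=rh_1g,\quad g=D-\psi p,\qquad D(0)=1,\quad p(0)=0 .
\]
Then $0\le p\le r\xi g$, and $D(x)\ge cx$ for large $x$, with $c>0$.
\end{Lemma}
\begin{proof}
Take $\psi$ right-continuous. Then $g(0)=1$ and $dg=-p\,d\psi$. As long as $g>0$, we have $p\ge0$, so $g$ increases. Thus $g$ is increasing on the whole half line, and $0\le p\le r\xi g$. A calculation gives
\[
Y:=\frac{r\xi D-p}{\xi^2},\qquad Y'=\frac{h_1}{\xi^3}\,(r\xi\psi-2)(r\xi g-p).
\]
So $Y$ is increasing for large $x$. It is also positive there, since $r\xi D-p\ge r\xi g+p$. The claim follows from $D\ge\xi Y/r$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{Tcap}]
Only the first inequality needs a proof, and we may assume that $B>0$. Fix $r>2/B$, and let $\psi=\tan\varphi$, so that $h_3=\psi h_1$ and $h_2=\psi^2h_1$. Lemma \ref{Lgrow} applies to $D=u_1(\cdot,-r)$, $p=-u_2(\cdot,-r)$. Hence any function $L$ from Proposition \ref{PL} satisfies
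\[
L(-r)\ge3/2=3L(0).
\]
Theorem \ref{THar}, with $v(w)=L(1/w)$ and $\lambda=1/r$, shows that $\cp F(H)\ge2/r$. Now let $r\downarrow2/B$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{Tgen}(b)]
We use the familiar correspondence between diagonal and semibounded systems; compare \cite[Section 5]{RS1}. Assume that $b>0$, fix $r>2/b^2$, and let $z=i\sqrt r$. The functions
\[
\psi=\eta,\qquad g=u_1,\qquad p=-zu_2,\qquad D=g+\eta p
\]
satisfy the assumptions of Lemma \ref{Lgrow}. So $cx\le(1+r\xi\eta)u_1(x,z)$ for large $x$, and \eqref{bdd} gives $L(i\sqrt r)\ge3/2$.

For diagonal $H$, the function $u_1$ is even in $z$, and $F=F(H)$ is symmetric about $0$. Thus $v(w)=L(w^{-1/2})$ is positive and harmonic off $F^2=\{t^2:t\in F\}$, and $v(-1/r)\ge3v(\infty)$. By Theorem \ref{THar}, $(\cp F)^2=\cp F^2\ge2/r$. Let $r\downarrow2/b^2$.
\end{proof}

\section{General canonical systems}
\begin{proof}[Proof of Theorem \ref{Tgen}(a)]
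Let $0<b_0<b$. We will find $X_n\to\infty$ with
\begin{equation}
\label{goal}
|D(X_n,16i/b_0)|\ge c\sqrt{X_n}.
\end{equation}
Then Proposition \ref{PL} gives an $L$ with $L(16i/b_0)\ge1=2L(0)$. By Lemma \ref{Lcrude}, $b_0/16\le9\cp F(H)$, which is what we need.

We use a geometric partition, in the spirit of \cite{RW}. Fix $x_0$ with $\xi\eta\ge b_0^2$ on $[x_0,\infty)$. Write $\xi_j=\xi(x_j)$, $\eta_j=\eta(x_j)$, and let $x_{j+1}$ be the first point at which both $\xi\ge4\xi_j$ and $\eta\le\eta_j/4$. The numbers $w_j=\log(\xi_j\eta_j/b_0^2)$ are non-negative and bounded. One of the two conditions on $x_{j+1}$ holds with equality, so
\[
\log(\xi_{j+1}/\xi_j)\le\log4+(w_{j+1}-w_j)_+ .
\]
Call $j\ge2$ a peak if $w_{j-1}<w_j\ge w_{j+1}$. Peaks are never adjacent. So we can choose indices $0=j_0<j_1<\cdots$ that include all the peaks and satisfy $j_{l+1}-j_l\in\{2,3\}$. Let $X=x_{j_N}$. The total increase of $w_j$ along a maximal strictly increasing run is at most its value at the end of the run. Hence
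\begin{equation}
\label{peaks}
\log\xi(X)\le3N\log4+\sum_{l<N}w_{j_l}+O(1).
\end{equation}

On $L^2_H(0,X)$, consider the Volterra operator $(Vg)(x)=J\int_0^xHg$. By \eqref{K}, $K_X=V+\s{e_2}{\cdot}e_1$. So the singular values satisfy $s_1(V)\le C\sqrt X$ and $s_{m+1}(V)\le s_m(K_X)$.

For $l<N$, write $j=j_l$, $k=j_{l+1}$, $I=(x_j,x_{j+1})$, $I'=(x_{j+1},x_k)$. Let $f_l,f_l'$ be the unit vectors in the directions of $\chi_Ie_2$ and $\chi_{I'}e_1$. We have
\[
\s{\chi_{I'}e_1}{V\chi_Ie_2}=-\int_{I'}h_1\int_Ih_2+\int_{I'}h_3\int_Ih_3 .
\]
Use $h_3^2\le h_1h_2$, the Cauchy-Schwarz inequality, and $k\ge j+2$ to obtain
\[
|\s{f'_l}{Vf_l}|\ge\left(\int_{I'}h_1\int_Ih_2\right)^{1/2}-\left(\int_Ih_1\int_{I'}h_2\right)^{1/2}
\ge\left(\frac34-\frac14\right)\sqrt{\xi_k\eta_j}.
\]
Both systems $(f_l)$, $(f'_l)$ are orthonormal, and the matrix $\s{f'_l}{Vf_m}$ is triangular. Its determinant and \eqref{peaks} give
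\[
\prod_{m\le N}s_m(V)\ge\left(\frac{b_0}2\right)^N\sqrt{\frac{\xi(X)}{\xi_0}}\,\exp\Bigl(\frac12\sum_{l<N}w_{j_l}\Bigr)
\ge c\left(\frac{b_0}{16}\right)^NX .
\]
So $\prod_{m<N}s_m(K_X)\ge c(b_0/16)^N\sqrt X$. Finally, the Hadamard factorization of $D(X,z)D(X,-z)$ shows that $|D(X,iy)|^2=\prod_m(1+y^2s_m(K_X)^2)$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgen}(c)]
Let $\ell>0$ be small, and put
\[
H(x)=\begin{pmatrix}1&\theta(x)/x\\\theta(x)/x&1/x^2\end{pmatrix},\qquad
\theta(x)=(-1)^{\lfloor(\log x)/\ell\rfloor},\quad x\ge1 .
\]
After the change of variable that normalizes the trace, this system has $b=1$. As a function of $\log x$, the vector $v=(x^{1/2}u_1,x^{-1/2}u_2)^t$ solves the $2\ell$-periodic system
\[
v'=\begin{pmatrix}1/2-\theta z&-z\\z&\theta z-1/2\end{pmatrix}v ,
\]
and $u^*Hu\,dx=|v_1+\theta v_2|^2\,d\log x$. With $k_\pm^2=1/4\pm z$, the trace of the monodromy matrix is
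\begin{align*}
\Delta(z)&=2\cosh k_+\ell\,\cosh k_-\ell+\left(\tfrac12-4z^2\right)\frac{\sinh k_+\ell\,\sinh k_-\ell}{k_+k_-}\\
&=2+\ell^2(1-4z^2)+\ell^4\left(\tfrac1{12}-\tfrac23z^2\right)+O\bigl(\ell^6(1+|z|^4)\bigr),
\end{align*}
uniformly for $|z|\le\ell^{-3/2}$.

If $t$ is real and $|\Delta(t)|>2$, then the decaying Floquet solution continues the $m$ function meromorphically across $t$, with real values on the real axis. So $t\notin\sigma_{ess}$. In particular, $0\notin\sigma_{ess}$, and the expansion shows that $F(H)^2\subseteq I_0\cup I$, where
\[
I_0=[0,\ell^3],\qquad I=[\ell^2-C\ell^3,\ 4+\ell^2/3+C\ell^3].
\]
We have $\cp I=1-\ell^2/6+O(\ell^3)$.

Let $G$ be the Green function for $I$, and let $G^0$, $\omega$ be the Green function and the equilibrium measure for $I_0\cup I$. Then
\[
G(t,\infty)-G^0(t,\infty)=\int_{I_0}G(t,y)\,d\omega(y).
\]
For $y\in I_0$, we have $G(y,\infty)=O(\ell)$ and $G(0,y)\ge\log(1/(2\ell))$. Taking $t=0$, we find that $\omega(I_0)=o(\ell)$. Letting $t\to\infty$ then gives $\log\cp(I_0\cup I)-\log\cp I=o(\ell^2)$. So $(\cp F(H))^2\le1-\ell^2/6+o(\ell^2)<1$ for small $\ell$.
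\end{proof}

\section{Polar sets and averages}
Our examples will come from Jacobi matrices, rewritten as canonical systems in the standard way. Let $\rho$ be a finite measure whose support is an infinite compact subset of $(0,\infty)$. Let $\pi_n$ be the orthonormal polynomials of $\rho/\rho(\R)$. Let $\mathcal J$ be the Jacobi matrix, with off-diagonal entries $-a_n<0$. Put $p_n=|\pi_n(0)|$ and $f=\mathcal J^{-1}\delta_0\in\ell^2$. Then $p$ solves $\mathcal Jp=0$, and $(\mathcal J^{-1})_{mn}=p_mf_n$ for $m\le n$. In particular,
\begin{equation}
\label{pf}
p_nf_n\ge1/\|\mathcal J\|,
\end{equation}
so $p_n\to\infty$.

Consider the coefficient function that equals $(p_n,f_n)^t(p_n,f_n)$ on $(n,n+1)$. The map $g\mapsto pg_1+fg_2$ identifies its Hilbert space with $L^2(0,\infty)$. It turns \eqref{K} into the integral operator whose kernel equals $(\mathcal J^{-1})_{mn}$ on $(m,m+1)\times(n,n+1)$. This operator is bounded and unitarily equivalent to $\mathcal J^{-1}\oplus0$. After normalizing the trace, we thus obtain a system $H_\rho\in\mathcal C_+$ whose spectrum is the support of $\rho$. It has $\varphi(\infty)=0$ and
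\begin{equation}
\label{Hrho}
\tan\varphi=\frac{f_n}{p_n}\quad\textrm{on }(x_n,x_{n+1}),\qquad x_n=\sum_{k<n}(p_k^2+f_k^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tpolar}]
(a) A positive harmonic function on the complement of a closed polar set is constant. So \eqref{taylor} shows that $\int_0^X\eta=o(\log X)$ and $\int_0^Xh_3=o(\log X)$. If $H\in\mathcal C_+$, then $h_3=\sin\varphi\cos\varphi\sim\varphi$. Thus the bounded non-negative functions $x\eta(x)$ and $x\varphi(x)$ have Ces\`aro limit zero in the variable $\log x$. By the Koopman-von Neumann lemma, they tend to zero outside a set of density zero in this variable.

(b) Changing the sign of $h_3$ reflects the spectrum. So we may pass to a subset and assume that $E\subseteq(0,\infty)$ is compact, with $\cp E>0$. It suffices to find a $\rho$ on $E$ with $\inf a_n>0$. Indeed, the recursion $\mathcal Jp=0$ then gives $p_n\le Cp_{n-1}$. By \eqref{pf} and \eqref{Hrho}, we have $x\tan\varphi(x)\ge p_{n-1}^2f_n/p_n\ge c>0$ on $(x_n,x_{n+1})$, so $b\ge B>0$ for $H_\rho$.

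We sample a monotone function along an irrational rotation, a device known from almost periodic operators \cite{Cra,Pos}. Let $\omega$ be the equilibrium measure of $E$, and let $q:(0,1)\to E$ be its quantile function. Let $y_n$ be the fractional part of $(n+1)\sqrt2$, and put $t_n=q(y_n)$, $n\ge0$. We claim that for some $c>0$,
\begin{equation}
\label{distal}
\prod_{j=1}^m|t_k-t_{k\pm j}|\ge c^m
\end{equation}
for either sign, whenever all the indices are non-negative.

Let $d$ be the diameter of $E$. The function $\Phi(y)=\log(d/|t_k-q(y)|)$ is non-negative, and it increases as $y$ approaches $y_k$ from either side. The distance from $j\sqrt2$ to the integers is at least $1/(4j)$. So the points $y_k,\ldots,y_{k\pm m}$ are at least $1/(4m)$ apart. Attach to each $y_{k\pm j}$ an interval of this length, on the side that faces $y_k$. These intervals do not overlap, and thus
\[
\sum_{j=1}^m\Phi(y_{k\pm j})\le4m\int\log\frac d{|t_k-t|}\,d\omega(t)\le4m\log\frac d{\cp E},
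\]
by Frostman's theorem. This proves \eqref{distal}.

Now let $\epsilon=c/2$ and
\[
\rho=\sum_{k\ge0}\gamma_k\delta_{t_k},\qquad\gamma_k=\epsilon^{2k}\prod_{j<k}(t_k-t_j)^{-2}\le4^{-k}.
\]
By \eqref{distal}, the polynomial $\prod_{j<n}(t-t_j)$ has squared norm
\[
\sum_{k\ge n}\epsilon^{2k}\prod_{n\le j<k}(t_k-t_j)^{-2}\le\tfrac43\epsilon^{2n}
\]
in $L^2(\rho)$. On the other hand, let $P$ be any monic polynomial of degree $n$. Lagrange interpolation gives $1=\sum_{k\le n}P(t_k)/\prod_{j\le n,\,j\ne k}(t_k-t_j)$, so
\[
1\le\|P\|^2\sum_{k\le n}\epsilon^{-2k}\prod_{k<j\le n}(t_k-t_j)^{-2}\le\tfrac43\epsilon^{-2n}\|P\|^2 .
\]
The $a_n$ are the quotients of the norms of consecutive monic orthogonal polynomials. Hence $a_n\ge3\epsilon/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmean}]
Normalize $H$ as in Section 4. Since $\varphi=O(1/x)$, we have $\int_0^X\varphi=\int_0^Xh_3+O(1)$.

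We start with the upper bound. Choose $X_n$ along which the upper limit is attained, and take $L$ from Proposition \ref{PL}. The function $D(X_n,\cdot)$ has order at most $1/2$ \cite[Theorem 1.6]{RS1}. So it equals $\prod(1-z/t_j)$, and $\sum1/t_j=\int_0^{X_n}h_3$. On a subsequence, the measures $(\log X_n)^{-1}\sum t_j^{-1}\delta_{t_j}$ converge weakly on $[1/\|K\|,\infty]$. Write the limit as $t^{-1}d\nu(t)+c\delta_\infty$. Our bound on the number of zeros shows that $\nu$ is supported by $E$. For non-real $z$,
\[
L(z)=\frac12-c\Re z+\int\log|1-z/t|\,d\nu(t).
\]
The integral is at most $\int\log(1+|z|/t)\,d\nu(t)=o(|z|)$. Since $L>0$, it follows that $c=0$. So the number we must estimate is $\int t^{-1}d\nu(t)$.

By upper semicontinuity, the right-hand side is non-negative at real $z$ as well. Put
\[
L_T(z)=\frac12+\int_{E_T}\log|1-z/t|\,d\nu(t).
\]
For $0\le z\le T$, the omitted part of the integral is non-positive, so $L_T\ge0$ there. By the minimum principle for potentials \cite[Theorem 3.1.4]{Ran}, $L_T\ge0$ on $\C$. Thus $L_T$ is positive and harmonic on $\C\setminus E_T$.

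Take $T$ so large that $E_T$ is not polar. Let $E'\subseteq(0,\infty)$ be a finite union of non-degenerate compact intervals that contains $E_T$, and let $g$ be its Green function with pole at $\infty$. Apply Lemma \ref{Lmon}(a), rescaled, to the set $\{0\}\cup1/E'$. In the variable $z=1/w$, it says that
\[
\frac{L_T(z)}{L_T(0)}\le\frac{g(z)}{g(0)}\qquad(z<0).
\]
Let $E'$ decrease to $E_T$, so that $g\to g_T$, and then compare derivatives at $z=0$. We obtain $2\int_{E_T}t^{-1}d\nu(t)\le|g_T'(0)|/g_T(0)$. The upper bound follows on letting $T\to\infty$.

For the lower bound, take $H=H_\rho$, with $\rho$ the equilibrium measure of $E_T$. By the Erd\H os-Tur\'an criterion \cite[Theorem 4.1.1]{ST}, an equilibrium measure is regular. That is, $n^{-1}\log|\pi_n(z)|\to g_T(z)$ locally uniformly off the convex hull of its support, and in particular near $z=0$. Hence
\[
\log x_n\sim2ng_T(0),\qquad-\frac{\pi_n'(0)}{\pi_n(0)}\sim n|g_T'(0)|.
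\]
Let $\mathcal J_n$ be the upper left $n\times n$ block of $\mathcal J$. Since $\mathcal J>0$, the corresponding block of $\mathcal J^{-1}$ dominates $\mathcal J_n^{-1}$. So
\[
\int_0^{x_n}h_3=\sum_{k<n}p_kf_k\ge\tr\mathcal J_n^{-1}=-\frac{\pi_n'(0)}{\pi_n(0)} .
\]
The upper limit for $H_\rho$ is therefore at least $|g_T'(0)|/(2g_T(0))$.
\end{proof}

\end{document}
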